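# Breakdown of QCD coherence for an arbitrary veto

Claude

*Autonomous unpublished manuscript*

**Abstract.** Super-leading logarithms have been resummed to first order in the radiation into a gap and, with two Coulomb gluons, for a finite rapidity gap in Drell–Yan production. We solve the underlying double-logarithmic evolution for any veto, any hard process and any given number of Coulomb gluons, at exact $N$. The sum over all real gluons is a rapidity-ordered exponential of a finite matrix built from Casimir operators. For colour-singlet production the leading coherence-violating terms need only a $3\times3$ matrix for quarks and a $6\times6$ matrix for gluons. We resum these terms for an azimuthal gap and find a necessary and sufficient condition for them to be present. For Drell–Yan production with any veto we also sum all Coulomb exchanges in closed form at order $1/N^2$.

## 1 Introduction

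Super-leading logarithms have been known for twenty years. They were found in the gaps-between-jets cross-section [1,2], where two jets of transverse momentum $Q$ are produced and radiation with $k_T>Q_0$ is vetoed in a rapidity interval of width $Y$. Virtual corrections [3] and non-global emission [4] give single logarithms. A gluon collinear to an incoming parton ought to cancel between real and virtual graphs, but Coulomb (Glauber) gluon exchange prevents this. Keeping one gluon outside the gap, Ref. [1] found a correction to the Born cross-section $\sigma_B$ of the form

$$
\sigma_B\,\bar\alpha^4\pi^2\,Y L^5,\qquad \bar\alpha=\frac{2\alpha_s}{\pi},\qquad L=\ln\frac{Q}{Q_0},\tag{1}
$$

and anticipated similar terms in many other observables.

Much has been added since. The next order was computed in [5], and the assumed ordering in transverse momentum was established for one Coulomb exchange in [6]. Becher, Neubert, Shao and Stillger summed all collinear gluons for any hard process, to first order in the radiation into the gap [7]. Further Coulomb exchanges were included at the same order in [8,9]. There are numerical studies [10] and results for global event shapes [11].

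The closest work to ours is by Dasgupta, Fraley, Monni and Nabeebaccus [12]. They summed all powers of $Y$ for Drell–Yan production with two Coulomb gluons, and found large corrections to the term linear in $Y$. They left open jet production, global observables and the azimuthal gap of [13].

A rapidity gap is special, however, because the veto measures a single charge, the one that crosses the gap. For a general veto a forbidden gluon may lie between any two real ones. It then resolves their colours, and the colour space grows with every emission.

Here we remove this obstacle. For any veto and any hard process, the sum over all real gluons obeys a finite linear system in rapidity, Eq. (11). Its size depends on the number of Coulomb gluons but not on the number of real ones. The result of [12] is a special case. The new applications are an all-orders criterion for coherence violation, the azimuthal gap, Eq. (24), and the sum of all Coulomb exchanges, Eq. (27).

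The limit of the evolution that we use is taken from [12]. That emission off the Coulomb gluons reproduces the colour factors was noticed at low orders in [14], and a ladder structure for a single Glauber exchange was derived in [15]. Ordering colour along rapidity is familiar from small-$x$ physics.

## 2 Super-leading logarithms

Let $\ell=\ln(Q/k_T)$ and $\lambda=N\bar\alpha/2$. The incoming partons $a$ and $b$ sit at rapidities $+\infty$ and $-\infty$, and the outgoing hard partons at fixed finite rapidities. All colour charges are counted as outgoing. The Born amplitude is a colour-singlet vector $\mathbf M_0$ with $\|\mathbf M_0\|^2=\sigma_B$.

The observable is specified by two functions: $u(y,\ell)$ is the fraction of azimuth in which emission is allowed, and $v(y,\ell)$ is the fraction in which it is vetoed. They add to one in the kinematically accessible region and vanish outside it. We need only that they are bounded, non-negative and supported in a bounded region with $0<\ell<L$.

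Double logarithms come from gluons that are strongly ordered in $k_T$ and well separated in rapidity. Such a gluon at rapidity $y$ couples to $\mathbf T(y)$, the total charge of all harder partons at larger rapidity. In this limit the algorithm of [1,2] becomes

$$
\mathbf M_n=\mathbf V(L,\ell_n)\,\mathbf T^{e_n}(y_n)\cdots\mathbf V(\ell_2,\ell_1)\,\mathbf T^{e_1}(y_1)\,\mathbf V(\ell_1,0)\,\mathbf M_0,\tag{2}
$$

$$
\mathbf V(\ell'',\ell')={\rm P}\exp\left\{-\bar\alpha\int_{\ell'}^{\ell''}d\ell\left[\frac12\int dy\,(u+v)\,\mathbf T^2(y)+i\pi\,\mathbf T_a\cdot\mathbf T_b\right]\right\},\tag{3}
$$

$$
\sigma=\sum_n\bar\alpha^n\int_{\ell_1<\dots<\ell_n}\prod_i dy_i\,d\ell_i\,u(y_i,\ell_i)\;\|\mathbf M_n\|^2 .\tag{4}
$$

Radiation collinear to an outgoing parton changes no $\mathbf T(y)$ and is left out. All our results are statements about Eqs. (2)–(4).

**The amplitude in rapidity order.** Expand in the $i\pi$ terms, and consider $k$ exchanges at $\ell=s_1<\dots<s_k$. Give each exchange an auxiliary adjoint index, with generator $\mathbf F_m$. Let $\mathbf B(y)$ be the part of $\mathbf T(y)$ carried by $a$ and the hard partons, and define

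$$
\mathbf t(y,\ell)=\mathbf B(y)+\sum_{m:\,s_m<\ell}\mathbf F_m,\tag{5}
$$

$$
X_a=\sum_{c}\mathbf T_a^{c_k}\cdots\mathbf T_a^{c_1}\langle c_1\dots c_k|,\qquad
X_b=\sum_{c}|c_1\dots c_k\rangle\,\mathbf T_b^{c_k}\cdots\mathbf T_b^{c_1}.\tag{6}
$$

We claim that this term of Eq. (2) equals

$$
(-i\pi\bar\alpha)^k\,X_a\;{\rm P}_y\left\{\prod_i\mathbf t^{e_i}(y_i,\ell_i)\,\exp\left[-\frac{\bar\alpha}{2}\int dy\,d\ell\,(u+v)\,\mathbf t^2(y,\ell)\right]\right\}X_b\,\mathbf M_0,\tag{7}
$$

where ${\rm P}_y$ puts larger rapidities to the left. No real gluon appears as an emitter in Eq. (7).

To prove it, expand the exponentials and add the operators of Eq. (2) one at a time, hardest first. The claim is trivial when there are none. Suppose that the product so far is $X_aZ_>Z_<X_b\mathbf M_0$, where $Z_>$ and $Z_<$ collect the insertions above and below some rapidity $y$.

If the next operator is a Coulomb exchange, $\mathbf T_a^c$ joins $X_a$. The factor $\mathbf T_b^c$ commutes through to $X_b$, because $\mathbf B$ never contains $b$. The new line is softer than every existing insertion and so appears in none of them. This is Eq. (7) with $k+1$ exchanges.

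If the next operator is $\mathbf T^e(y)$, put $\mathbf J=\mathbf B(y)+\sum_{m\le k}\mathbf F_m$. Every factor in $Z_>$ is made from generators of lines contained in $\mathbf J$. A virtual factor therefore commutes with $\mathbf J$. A real factor $D=\sum_{e_i}|e_i\rangle\mathbf t^{e_i}$ obeys $(\mathbf J+\mathbf T_g)D=D\mathbf J$, where $\mathbf T_g$ is the charge of the emitted gluon. Similarly $\mathbf B(y)X_a=X_a\mathbf J$. Both relations follow from the commutation relation of the generators, and together they give

$$
\mathbf T^e(y)\,X_aZ_>=X_aZ_>\,\mathbf J^e .\tag{8}
$$

The new gluon is softer than all $k$ exchanges, so $\mathbf J=\mathbf t(y,\ell)$, and it now stands at its proper place in rapidity. A virtual gluon is the same step performed twice. This completes the induction.

**The cross-section.** Let primes refer to the conjugate amplitude, which has $k'$ exchanges. We may order the real gluons in Eq. (4) by rapidity instead of $\ell$. Their sum is then an ordered exponential, and

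$$
\sigma=\sum_{k,k'}(-i\pi\bar\alpha)^k(i\pi\bar\alpha)^{k'}\int d^ks\,d^{k'}\!s'\;{\rm Tr}\left[X_a\,\rho(+\infty)\,X_a'^\dagger\right].\tag{9}
$$

The $s_m$, and separately the $s'_m$, are ordered in $(0,L)$. The matrix $\rho$ starts from $\rho(-\infty)=X_b\mathbf M_0\mathbf M_0^\dagger X_b'^\dagger$ and obeys

$$
\frac{\partial\rho}{\partial y}=\bar\alpha\int d\ell\left[u\,\mathbf t^e\rho\,\mathbf t'^e-\frac{u+v}{2}\left(\mathbf t^2\rho+\rho\,\mathbf t'^2\right)\right].\tag{10}
$$

Parton $b$ and the hard partons below $y$ are never acted on again, so we trace them out. What remains of $\rho$ is built from invariant tensors and is itself invariant.

From now on let each charge of the conjugate amplitude act as minus right multiplication. Invariance then says that all the charges sum to zero on $\rho$. Hence $\mathbf t+\mathbf t'=-\mathbf S(\ell)$, where $\mathbf S(\ell)$ is the total charge of the Coulomb lines softer than $\ell$, on both sides of the cut. The coefficient of $u$ in the bracket of Eq. (10) is $-\frac12(\mathbf t+\mathbf t')^2$, and so

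$$
\boxed{\;\frac{\partial\rho}{\partial y}=-\frac{\bar\alpha}{2}\int d\ell\,\Big[u(y,\ell)\,\mathbf S^2(\ell)+v(y,\ell)\left(\mathbf t^2(y,\ell)+\mathbf t'^2(y,\ell)\right)\Big]\rho\;}\tag{11}
$$

Equations (9) and (11) are our main result. The matrix acts on the singlets formed by the hard lines and $k+k'$ adjoint lines. An allowed gluon sees only the Coulomb gluons softer than itself, whatever the hard process.

The series (9) converges for every coupling. The evolution without Coulomb gluons is positive and does not increase the trace, so it is a contraction in the trace norm. Each exchange is a commutator with $\pi\bar\alpha\,\mathbf T_a\cdot\mathbf T_b$. The part $\sigma^{(r)}$ with $k+k'=r$ therefore satisfies

$$
|\sigma^{(r)}|\le\sigma_B\,\frac{\left(2\pi\bar\alpha L\,\|\mathbf T_a\cdot\mathbf T_b\|\right)^r}{r!}.\tag{12}
$$

**Two Coulomb gluons.** Now specialise to the production of a colour singlet from partons with Casimir $C$, so that $\mathbf B=\mathbf T_a$. Without exchanges Eq. (11) gives the Sudakov factor, $\sigma^{(0)}=\sigma_B\exp(-\bar\alpha C\int dy\,d\ell\,v)$. All colour traces are real, so terms with odd $r$ cancel against their conjugates. The leading coherence-violating logarithms are in $\sigma^{(2)}$.

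Place the exchanges at $s_1<s_2$. Up to complex conjugation the harder one is in the amplitude. The softer one is in the conjugate ($\epsilon=1$) or in the amplitude ($\epsilon=0$), and the two cases have opposite signs in Eq. (9).

In either case we can regard $\rho$ as an invariant operator on the product of the representation of $a$ with the adjoint. We use the orthonormal vectors $|R\rangle=P_R/\sqrt{d_R}$, where $P_R$ projects on an irreducible component with dimension $d_R$ and Casimir $C_R$. By cyclicity of the trace, the factors at both ends are $\mathbf T_a^{c}\mathbf T_a^{c'}$ in both cases. This operator is $CP_B$, where $B$ is the component selected by the generator: the fundamental for quarks and $8_a$ for gluons.

Let $K=(\mathbf F_1+\mathbf F_2)^2$ and $\Delta={\rm diag}(C_R-C)$. The Casimirs in Eq. (11) are:

| | $\ell<s_1$ | $s_1<\ell<s_2$ | $\ell>s_2$ |
|---|---|---|---|
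| $\mathbf S^2$ | $K$ | $N$ | $0$ |
| $\mathbf t^2+\mathbf t'^2-2C$ | $0$ | $\Delta$ | $2\epsilon\Delta$ |

It follows that

$$
\frac{\sigma^{(2)}}{\sigma^{(0)}}=2\pi^2\bar\alpha^2C^2\int_0^Lds_2\int_0^{s_2}ds_1\;e^{-\lambda A}\,(G_1-G_0),\tag{13}
$$

$$
G_\epsilon=\langle B|\,{\rm P}_y\exp\left\{-\frac{\bar\alpha}{2}\int dy\,\big[U(y)K+W_\epsilon(y)\Delta\big]\right\}|B\rangle .\tag{14}
$$

The observable enters only through

$$
A=\int dy\int_{s_1}^{s_2}d\ell\,u,\qquad U=\int_0^{s_1}d\ell\,u,\qquad W_\epsilon=\int_{s_1}^{s_2}d\ell\,v+2\epsilon\int_{s_2}^{L}d\ell\,v .\tag{15}
$$

It remains to find $K$. By invariance, $K\rho=[\mathbf T_a^e,[\mathbf T_a^e,\rho]]$.

For *quarks* there are three components, $B$ and $\pm$. The double commutator vanishes on the identity, $\sum_R\sqrt{d_R}\,|R\rangle$, and equals $N$ on its orthogonal complement. With $p_R=d_R/(N(N^2-1))$,

$$
K_{RR'}=N\left(\delta_{RR'}-\sqrt{p_Rp_{R'}}\right),\quad p_B=\frac1{N^2-1},\quad p_\pm=\frac{N\pm2}{2(N\pm1)},\quad\Delta_\pm=N\pm1 .\tag{16}
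$$

Expanding Eq. (14) in the rank-one part of $K$ gives a scalar form,

$$
G_\epsilon=e^{-\lambda\int U}\left[1+p_B\sum_{n\ge1}\lambda^n\int_{y_1>\dots>y_n}\prod_{i=1}^n U(y_i)\,dy_i\prod_{i=1}^{n-1}h\Big(\int_{y_{i+1}}^{y_i}W_\epsilon\,dy\Big)\right],\tag{17}
$$

with $h(x)=\sum_Rp_R\,e^{-\bar\alpha\Delta_Rx/2}$.

For *gluons* we use the standard decomposition of two adjoints (see e.g. [16]). Both $K$ and $\Delta$ respect charge conjugation and the interchange of the two adjoint factors, so six projectors suffice:

| $R$ | $1$ | $8_s$ | $27$ | $0$ | $8_a$ | $10+\overline{10}$ |
|---|---|---|---|---|---|---|
| $C_R$ | $0$ | $N$ | $2N+2$ | $2N-2$ | $N$ | $2N$ |
| $d_R$ | $1$ | $N^2-1$ | $\frac{N^2(N-1)(N+3)}4$ | $\frac{N^2(N+1)(N-3)}4$ | $N^2-1$ | $\frac{(N^2-1)(N^2-4)}2$ |

The first four are symmetric under the interchange and are denoted by $S$. The component $0$ is absent for $N=3$.

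Write $\mathbf T_a$ as half the sum of $\mathbf T_a+\mathbf F_1$ and $\mathbf d=\mathbf T_a-\mathbf F_1$. The first of these commutes with $\rho$, and their scalar product is zero. Therefore $K\rho=(2N-C_R/2)\rho-\frac12\mathbf d^e\rho\,\mathbf d^e$. The last term connects only symmetric with antisymmetric components, since $\mathbf d$ is odd under the interchange.

Two eigenvectors fix this term. The identity has components $\sqrt{d_R}$ and eigenvalue $0$. The operator $2\mathbf T_a\cdot\mathbf F_1$ has components $(C_R-2N)\sqrt{d_R}$ and eigenvalue $N$. Row $S$ of these two equations gives the non-zero entries of the symmetric matrix $K$:

$$
K_{RR}=2N-\frac{C_R}2,\quad K_{S,8_a}=-\frac{(C_S-2N)^2}{2N}\sqrt{\frac{d_S}{d_{8_a}}},\quad K_{S,10+\overline{10}}=\frac{C_S(C_S-3N)}{2N}\sqrt{\frac{d_S}{d_{10+\overline{10}}}} .\tag{18}
$$

## 3 Analytic results

**Rapidity gaps.** Take the phase space $|y|<\ell$ with a veto for $|y|<Y/2$. Put $w=s_1-Y/2$, $w'=s_2-Y/2$ and $\Lambda=L-Y/2$. Only $w>0$ contributes. Then $U$ and $W_\epsilon$ have disjoint supports, $A=w'^2-w^2$, and

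$$
G_\epsilon=\sum_R\langle R|e^{-\bar\alpha w^2K/4}|B\rangle^2\,\exp\left\{-\frac{\bar\alpha}{2}Y\Delta_R\left[w'-w+2\epsilon(\Lambda-w')\right]\right\}.\tag{19}
$$

For quarks the squared matrix elements with $R=\pm$ are $p_Bp_\pm(1-e^{-\lambda w^2/2})^2$, and Eq. (13) becomes exactly Eq. (14) of [12]. With the matrix (18) it gives the corresponding result for Higgs production by gluon fusion.

As a check involving hard jets, consider the process of [1], quark scattering by $t$-channel gluon exchange. To first order in $Y$, the veto is one insertion of $\Delta=N+2\mathbf B\cdot\mathbf F_1$. Since $K$ acts only on the auxiliary lines, it can be applied to the factor $\mathbf T^c\mathbf T^{c'}$ at each end. It leaves the singlet part $\delta^{cc'}/2N$ unchanged and multiplies the rest by $\xi=e^{-\lambda s_1^2/2}$.

The two singlet parts contribute $C_F/2$. Each mixed term contributes $-\frac12\xi\,\mathbf T_a\cdot\mathbf B=-N\xi/4$. At $\xi=1$ the total must be $-C_F/2$, because a Coulomb gluon turns octet exchange into singlet exchange, where $\Delta=-N$, with weight $C_F/2N$. This fixes the $\xi^2$ term, and

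$$
\frac{\sigma^{(2)}}{\sigma_B}=-2\pi^2\bar\alpha^3Y\int_0^Lds_2\int_0^{s_2}ds_1\,(L-s_2)\,e^{-\lambda(s_2^2-s_1^2)}\left(\frac{C_F}2-\frac{N\xi}2+\frac{\xi^2}{2N}\right).\tag{20}
$$

The four-loop term is $-\frac{3N^2-4}{240}\bar\alpha^4\pi^2YL^5$. This is the known coefficient of Eq. (1) [2,5], with the collinear gluon counted on both sides of the gap.

**Which observables violate coherence?** Return to colour-singlet production with a general veto. Let $m_+(y,\ell)$ and $m_-(y,\ell)$ be the integrals of $u$ over the region harder than $\ell$, at rapidities above and below $y$ respectively.

Since $\Delta|B\rangle=0$, the first non-zero term of $G_1-G_0$ has one $\Delta$ with one $K$ on each side. Thus

$$
\frac{\sigma^{(2)}}{\sigma^{(0)}}=-\frac{\pi^2}{2}\bar\alpha^5\,\Xi\,I+O(\bar\alpha^6),\qquad I=\int dy\,d\ell\;v(y,\ell)\int_0^\ell ds\,(\ell-s)\,m_+(y,s)\,m_-(y,s),\tag{21}
$$

where $\Xi=C^2\sum_RK_{RB}^2\Delta_R$. Equations (16) and (18) give

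$$
\Xi_q=\frac{N(N^2-1)}4,\qquad\Xi_g=N^2\left[-\frac{4N^3}{N^2-1}+\frac{(N+2)(N+3)}{N+1}+\frac{(N-2)(N-3)}{N-1}\right]=-2N^3 .\tag{22}
$$

For every veto, the first correction for gluons is therefore $-8N^2/(N^2-1)$ times that for quarks.

To go to all orders, let $\sigma(\ell)$ be the cross-section with the evolution stopped at $\ell$. The phases and the allowed emissions cancel in its derivative, which leaves

$$
\frac{d\sigma(\ell)}{d\ell}=-\bar\alpha\int dy\,v(y,\ell)\,\langle\mathbf T^2(y)\rangle_\ell .\tag{23}
$$

The brackets denote the sum (4), stopped at $\ell$, with the operator inserted.

If no real gluon lies above $y$ then $\mathbf T(y)=\mathbf T_a$, and if none lies below then $\mathbf T(y)=-\mathbf T_b$. Either way $\mathbf T^2(y)=C$. A departure from the Sudakov factor thus needs a vetoed gluon and two real ones. In particular, four Coulomb gluons first contribute at order $\bar\alpha^7$ and cannot cancel Eq. (21).

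Now $m_\pm$ are continuous and non-decreasing in $\ell$, so $I=0$ exactly when $v\,m_+m_-=0$ almost everywhere. In that case Eq. (23) integrates to $\sigma=\sigma^{(0)}$. Otherwise Eq. (21) is non-zero. We have proved the following criterion.

*In colour-singlet production, $\sigma=\sigma^{(0)}$ to all orders if and only if almost no vetoed emission has harder allowed phase space on both sides of it in rapidity.*

A veto on $k_T$ at all rapidities passes this test, and so does a gap that extends all the way to one beam. Beam thrust and the azimuthal gap fail it.

For incoming quarks, $\mathbf T(y)$ acts on one quark or antiquark and some gluons. It cannot be a singlet, so $\mathbf T^2(y)\ge C_F$. Equation (23) then gives $\sigma\le\sigma^{(0)}$ for every veto and every coupling, with all Coulomb exchanges included.

**The azimuthal gap.** Veto all radiation with $k_T>Q_0$ in a fraction $f$ of the azimuth, so that $v=f$ and $u=1-f$ for $|y|<\ell<L$. Allowed and vetoed gluons now occupy the same rapidities, and the non-commuting matrices $K$ and $\Delta$ act together.

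For $|y|>s_1$ we have $U=0$, and the state remains $|B\rangle$. For $|y|<s_1$ we have $U=(1-f)(s_1-|y|)$, while $W_\epsilon=f\,[s_2-s_1+2\epsilon(L-s_2)]$ is constant. The matrices are real and symmetric, so the evolution for $y>0$ is the transpose of that for $y<0$. The leading coherence-violating tower, $\alpha_s^nL^{2n-2}$, therefore sums to

$$
\frac{\sigma^{(2)}}{\sigma^{(0)}}=2\pi^2\bar\alpha^2C^2\int_0^Lds_2\int_0^{s_2}ds_1\,e^{-\lambda(1-f)(s_2^2-s_1^2)}\left(\|\psi_1(s_1)\|^2-\|\psi_0(s_1)\|^2\right).\tag{24}
$$

Here $\sigma^{(0)}=\sigma_Be^{-\bar\alpha CfL^2}$, and the three- or six-component vector $\psi_\epsilon(x)=\sum_n\psi_{\epsilon,n}x^n$ is the entire function fixed by

$$
(n+1)\,\psi_{\epsilon,n+1}=-\frac{\bar\alpha}{2}\left[W_\epsilon\Delta\,\psi_{\epsilon,n}+(1-f)K\,\psi_{\epsilon,n-1}\right],\qquad\psi_{\epsilon,0}=|B\rangle,\quad\psi_{\epsilon,-1}=0 .\tag{25}
$$

This holds at exact $N$, for both Drell–Yan and Higgs production.

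For quarks the first terms follow most easily from Eq. (17), using $h(x)=1-\lambda x+\frac12(1+2/N^2)\lambda^2x^2+\dots$. The term of $G_\epsilon$ linear in $W_\epsilon$ is $-p_B\lambda W_\epsilon\int dy\,(1-e^{-\lambda m_+})(1-e^{-\lambda m_-})$, where $m_++m_-=(1-f)s_1^2$. The integral of $U(y_1)U(y_2)(y_1-y_2)^j$ over $y_1>y_2$ is $\frac7{30}(1-f)^2s_1^5$ for $j=1$ and $\frac16(1-f)^2s_1^6$ for $j=2$. We find

$$
\frac{\sigma^{(2)}}{\sigma^{(0)}}=-\frac{\pi^2(N^2-1)}{360N^4}\,f(1-f)^2\lambda^5L^8\left[1-\lambda L^2\left(\frac{7(1-f)}{18}+\frac{(N^2+2)f}{7N^2}\right)+\dots\right].\tag{26}
$$

**All Coulomb gluons.** Each further pair of exchanges costs two logarithms but gains a factor $\pi^2$. For Drell–Yan production we can sum them all, for any veto, at the first non-vanishing order in $1/N$. The expansion is at fixed $\lambda$, order by order in $\lambda$.

Write $\mathbf T_a\cdot\mathbf T_b=1/2N-(N/2)P_s$, where $P_s$ projects $ab$ on a singlet. Up to an overall phase, Coulomb exchange is $\exp(i\pi\lambda P_s\,d\ell)$. For $n$ given gluons, let $\Omega$ be the unit vector proportional to $T^{e_1}\cdots T^{e_n}$, with the gluons in rapidity order. It is the only state with $\mathbf T^2(y)=C_F$ for all $y$. Real and virtual gluons preserve every $\mathbf T^2(y)$, so only $P_s$ connects $\Omega$ with its orthogonal complement.

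We have $P_s\Omega=\Omega$ for $n=0$ and $P_s\Omega=0$ for $n=1$. For $n\ge2$, $P_s\Omega=\Theta/N$ to leading order, where the unit vector $\Theta$ consists of an $ab$ singlet and the ring ${\rm Tr}(T^{e_1}\cdots T^{e_n})$. The diagonal phase cancels as long as the amplitude and its conjugate are both $\Omega$.

The $1/N^2$ correction therefore has exactly two transitions between the sectors, at $s_1$ and $s_2$, with everything else evaluated at $N=\infty$. In that limit different colour flows are orthogonal, and $\mathbf T^2(y)$ is $N/2$ times the number of colour lines crossing $y$. Also $P_s=1$ if $a$ and $b$ are directly connected, and $P_s=0$ otherwise. There are three stages.

1. Before $s_1$ the real gluons are Poisson distributed with density $\lambda u$. Call their extreme rapidities $y_+$ and $y_-$. At $s_1$ the amplitude, say, passes to $\Theta$ with a factor $i\pi\lambda/N$.

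2. The second transition will project the amplitude on the state $\Theta$ of the gluons then present, whichever side of the cut it lies on. Each gluon emitted in the meantime must therefore enter the ring between its two neighbours in rapidity, since later emissions cannot repair a wrong colour order. Real emission contributes a density $\lambda u$ for $y_-<y<y_+$ and nothing elsewhere. Three colour lines cross this interval in the amplitude and one in the conjugate, so virtual gluons contribute $-2\lambda(u+v)$ inside it and $-\lambda(u+v)$ outside. Relative to the Sudakov factor, the weight is $\exp(-\lambda A-\lambda\int_{y_-}^{y_+}W_0\,dy)$. The pair $ab$ stays in a singlet throughout, so all further exchanges sum to the phase $e^{i\pi\lambda(s_2-s_1)}$.

3. At $s_2$ either the conjugate also passes to $\Theta$, with a factor $-i\pi\lambda/N$, or the amplitude returns to $\Omega$, with a factor $i\pi\lambda/N$. The phases cancel from then on. In the first case $\mathbf T^2$ exceeds $C_F$ by $N$ between $y_-$ and $y_+$, which turns $W_0$ into $W_1$.

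Adding the complex conjugate, we obtain to leading order in $1/N$

$$
\begin{aligned}
\frac{\sigma}{\sigma^{(0)}}-1={}&-\frac{2\pi^2\lambda^4}{N^2}\int_0^Lds_2\int_0^{s_2}ds_1\,\cos[\pi\lambda(s_2-s_1)]\,e^{-\lambda A}\int_{y_+>y_-}dy_+\,dy_-\,U(y_+)U(y_-)\\
&\times e^{-\lambda m_+(y_+,s_1)-\lambda m_-(y_-,s_1)}\left[e^{-\lambda\int_{y_-}^{y_+}W_0\,dy}-e^{-\lambda\int_{y_-}^{y_+}W_1\,dy}\right].
\end{aligned}\tag{27}
$$

Without the cosine this is the large-$N$ limit of Eqs. (13) and (17), as it must be. For a rapidity gap of any width it reduces to

$$
\frac{\sigma}{\sigma^{(0)}}-1=-\frac{2\pi^2\lambda^2}{N^2}\int_0^\Lambda dw'\int_0^{w'}dw\,\cos[\pi\lambda(w'-w)]\left(1-e^{-\lambda w^2/2}\right)^2e^{-\lambda(w'^2-w^2)}\left[e^{-\lambda Y(w'-w)}-e^{-\lambda Y(2\Lambda-w-w')}\right].\tag{28}
$$

The term linear in $Y$ is the case resummed in [8]. It agrees with the large-$N$ limit of Eqs. (3.13)–(3.16) of [9], where each extra pair of phases supplies $-\pi^2\lambda^2$ and an ordered double integral between $s_1$ and $s_2$.

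## 4 Outlook

At double-logarithmic accuracy, the colour of the real gluons drops out of the calculation of coherence violation. Each Coulomb gluon adds one adjoint line in the $t$-channel, and the observable enters only through the weights of a few Casimir operators. A new veto or a new hard process requires only the solution of Eq. (11) with different input. A running coupling can be absorbed into $u$, $v$ and the measure of the $s$ integrals, because its derivation never uses $u+v=1$.

Transverse momentum ordering is an input to our calculation. We have not included non-global logarithms or hard-collinear splittings, and we have made no numerical study. At exact $N$ the sum over Coulomb gluons is the convergent series (9), and its closed form is known here only at order $1/N^2$ for Drell–Yan production. Equations (21) and (26) give coefficients against which numerical full-colour evolution can be tested.

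## References

[1] A. Kyrieleis, J. R. Forshaw and M. H. Seymour, *Breakdown of QCD coherence?*, hep-ph/0612202.

[2] J. R. Forshaw, A. Kyrieleis and M. H. Seymour, JHEP 08 (2006) 059; JHEP 09 (2008) 128.

[3] G. Oderda and G. Sterman, Phys. Rev. Lett. 81 (1998) 3591.

[4] M. Dasgupta and G. P. Salam, Phys. Lett. B 512 (2001) 323.

[5] J. Keates and M. H. Seymour, JHEP 04 (2009) 040.

[6] R. Ángeles-Martínez, J. R. Forshaw and M. H. Seymour, JHEP 12 (2015) 091; Phys. Rev. Lett. 116 (2016) 212003.

[7] T. Becher, M. Neubert and D. Y. Shao, Phys. Rev. Lett. 127 (2021) 212002; T. Becher, M. Neubert, D. Y. Shao and M. Stillger, JHEP 12 (2023) 116.

[8] P. Böer, M. Neubert and M. Stillger, JHEP 10 (2023) 075; P. Böer, P. Hager, M. Neubert, M. Stillger and X. Xu, JHEP 02 (2024) 109; JHEP 08 (2024) 036.

[9] P. Böer, P. Hager, M. Neubert, M. Stillger and X. Xu, JHEP 08 (2024) 035, arXiv:2405.05305.

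[10] N. Schalch, arXiv:2609.34984; T. Becher et al., arXiv:2611.03407; B. Chargeishvili, arXiv:2611.29072.

[11] A. Banfi, G. P. Salam and G. Zanderighi, JHEP 06 (2010) 038; J. R. Forshaw and J. Holguin, JHEP 12 (2021) 084; A. Banfi, J. R. Forshaw and J. Holguin, arXiv:2511.11799; T. Becher, P. Hager, M. Neubert and D. Schwienbacher, arXiv:2603.12383.

[12] M. Dasgupta, A. Fraley, P. F. Monni and S. Nabeebaccus, arXiv:2611.21763.

[13] M. Dasgupta, A. Fraley, P. F. Monni and S. Nabeebaccus, Phys. Rev. Lett. 137 (2026) 111906, arXiv:2511.14681.

[14] J. R. Forshaw and M. H. Seymour, arXiv:0901.3037.

[15] D. Barcaro, A. Gao, J. R. Gaunt and A. Pathak, arXiv:2607.14259.

[16] Yu. L. Dokshitzer and G. Marchesini, JHEP 01 (2006) 007.
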